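\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ed}{\mathrm{edit}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mid}{\mathrm{mid}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Correlation detection in trees for noisy shotgun assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

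\begin{abstract}
We study the reconstruction of a sparse random graph $G(n,\lambda/n)$ from noisy
unlabeled neighborhoods. Each observation is a ball of radius $r$ around a random vertex,
taken after keeping every edge independently with probability $s>1/\lambda$. From order
$n\log n$ observations, one wishes to recover the graph up to an arbitrarily small
fraction of its edges.

We show that the answer is governed by the threshold $s_c(\lambda)$ of a correlation
detection problem on Galton--Watson trees. For $s>s_c(\lambda)$, assembly has a sharp
threshold at radius $\log\log n/\log(\lambda s)$. For $s\le s_c(\lambda)$, it requires
radius $\Omega(\log n)$, whatever the computing power available. As $\lambda$ grows,
$s_c(\lambda)$ tends to Otter's constant $0.338\ldots$
\end{abstract}

\maketitle

\section*{Introduction}

\head{Shotgun assembly}
The shotgun assembly problem of Mossel and Ross \cite{MR} asks for the smallest radius $r$
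at which a graph can be rebuilt from its unlabeled balls of radius $r$. It is modeled on
DNA sequencing, and we follow that field in calling the observed pieces \emph{reads}.
Actual reads contain errors. For random sequences, a moderate error rate is known to leave
the critical read length unchanged \cite{MRTM}. We ask what errors do to the critical
radius of a sparse random graph.

\head{Noisy reads}
Fix $\lambda>1$ and $s\in(1/\lambda,1]$, and put $\mu:=\lambda s>1$. Let $G$ be a graph on
$[n]$. To draw a \emph{read at $v$}, declare every edge of $G$ \emph{open} independently
with probability $s$, and return the ball of radius $r$ around $v$ in the open subgraph,
as an unlabeled rooted graph. We write $\sR_G$ for the law of a read at a uniform vertex.
The name of that vertex is not revealed.

We draw $G\sim G(n,\lambda/n)$ and observe $N$ independent samples from $\sR_G$. The
parameters $n,\lambda,s$ are known. Our reference scale is $N=\Theta(n\log n)$, at which
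every vertex becomes the center of some read. For $s=1$, this is thus the scale at which
random sampling displays all the balls of $G$.

\head{Approximate assembly}
Exact reconstruction needs a radius of order $\log n$ even without noise \cite{MR}, because
of rare local configurations. We are interested in the bulk of the graph. Let $\ed(G,H)$
be the least number of edge insertions and deletions that make $G$ isomorphic to $H$.
Recall that in the giant component of $G(n,\lambda/n)$, the number of edges exceeds the
number of vertices by $(\eta_\lambda+o_\dP(1))n$, for a constant $\eta_\lambda>0$. Given
radii $r=r(n)$, we say that assembly is
\begin{itemize}
\item \emph{feasible} if for every $\eta>0$ there are a constant $C$ and estimators
$\hat G$, using $\lceil Cn\log n\rceil$ reads, with $\dP(\ed(G,\hat G)\le\eta n)\to1$;
\item \emph{impossible with $N$ reads} if $\dP(\ed(G,\hat G)\le\eta n)\to0$ for every
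$\eta<\eta_\lambda$ and all estimators using $N$ reads.
\end{itemize}

\head{Known thresholds}
Much is known about exact assembly from exact reads. For $G(n,\lambda/n)$, Ding, Jiang and
Ma \cite{DJM} found the constant in front of $\log n$. It involves the probability that
two independent Galton--Watson trees are isomorphic. Random regular graphs were treated by
Mossel and Sun \cite{MS}. Denser graphs at bounded radius were studied by Gaudio and
Mossel \cite{GaM}, Huang and Tikhomirov \cite{HT}, Johnston, Kronenberg, Roberts and Scott
\cite{JKRS}, and Chen \cite{Chen}.

These works use exact isomorphisms between balls, which any constant rate of deletion
destroys. Edge deletions were considered by Yartseva, Sim\~oes and Grossglauser \cite{YSG},
for balls of radius one in a model with many triangles. For sparse Erd\H{o}s--R\'enyi
graphs, whose short reads are trees, we know of no earlier threshold with $s<1$.

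\section*{Approach and main results}

Ganassali, Massouli\'e and Lelarge \cite{GML} align two correlated graphs by testing
whether two neighborhoods are correlated trees. Their central observation is a dichotomy.
Either the Kullback--Leibler divergence of this test stays bounded with the depth, or the
likelihood ratio grows doubly exponentially. In the second case, three successful tests
on disjoint \emph{dangling trees} identify a vertex. We carry this idea over to assembly,
in three steps.
\begin{itemize}
\item[$(1)$] We apply the dichotomy to a tree and its open cluster. When the divergence is
unbounded, a read with many more than $\log n$ vertices can be located in a \emph{known}
graph (Sections \ref{sec:LR} and \ref{sec:locate}).
\item[$(2)$] In assembly no graph is known. We prove a rigidity statement: two typical
graphs in which reads can be located, and whose read laws are close in total variation,
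are close in edit distance. Assembly then reduces to estimating $\sR_G$ (Section
\ref{sec:assembly}). This is the main new argument.
\item[$(3)$] The same likelihood ratio bounds the information that a read carries about
$G$. This gives the converse (Section \ref{sec:converse}).
\end{itemize}

Let $T$ be a Galton--Watson tree with $\mathrm{Poi}(\lambda)$ offspring, cut at depth $d$,
and let $t$ be the open cluster of its root. Both are unlabeled. Let $L_d(t,T)$ be the
likelihood ratio between their joint law and the product of their marginals, and let
$\KL_d:=\dE\log L_d(t,T)$. Let $\alpha=0.338\ldots$ be Otter's constant \cite{Otter}, the
radius of convergence of the generating function of unlabeled rooted trees.

\begin{theorem}[A tree and its open cluster]\label{thm:trees}
For every $\lambda>1$ there is $s_c(\lambda)\in[1/\lambda,1)$ such that the following holds
for $s\in(1/\lambda,1]$.
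\begin{itemize}
\item[$(i)$] If $s\le s_c(\lambda)$, then $\sup_d\KL_d<\infty$.
\item[$(ii)$] If $s>s_c(\lambda)$, then for every sequence $a_d=o(\mu^d)$,
\[
\dP\big(t\text{ reaches depth }d\text{ and }\log L_d(t,T)\le a_d\big)
\underset{d\to\infty}{\longrightarrow}0 .
\]
\end{itemize}
Moreover $s_c(\lambda)\ge\alpha$, and $s_c(\lambda)\to\alpha$ as $\lambda\to\infty$.
\end{theorem}

Theorem \ref{thm:trees} is a tool, and we claim little novelty for it. The dichotomy adapts
\cite[Theorem 1]{GML}. The role of $\alpha$ in tree tests was established by Ganassali,
Massouli\'e and Semerjian \cite{GMS}, and by Maier and Massouli\'e \cite{MM} for trees of
unequal densities. Our main result is the following.

\begin{theorem}[Thresholds for noisy assembly]\label{thm:main}
Let $\lambda>1$, $s\in(1/\lambda,1]$, and
\[
r_*:=\frac{\log\log n}{\log(\lambda s)} .
\]
\begin{itemize}
\item[$(i)$] If $s>s_c(\lambda)$ and $r-r_*\to\infty$, assembly is feasible.
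\item[$(ii)$] If $r\le(1-\varepsilon)r_*$ for a fixed $\varepsilon>0$, assembly is impossible
with $n(\log n)^C$ reads, for every constant $C$.
\item[$(iii)$] If $s\le s_c(\lambda)$ and $r\le\log n/(4\log\lambda)$, assembly is impossible
with $Cn\log n$ reads, for every constant $C$. If moreover $s\le\alpha$, it is impossible
with $n^{22/21}$ reads.
\end{itemize}
\end{theorem}

Thus some radius $o(\log n)$ allows assembly if and only if $s>s_c(\lambda)$, and the
critical radius is then $(1+o(1))r_*$. In graph alignment, failure of the tree test is
conjectured to be a computational barrier \cite{GML}. In assembly it is provably an
information-theoretic one.

\begin{remark}[Scope]
The estimator behind $(i)$ takes exponential time. We do not prove an upper bound matching
$(iii)$. Algorithms that place a subsampled graph or tree inside an observed network
appear in \cite{MM,WY}; they correspond to point $(1)$ above.
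\end{remark}

\head{Paper organization}
Section \ref{sec:notation} fixes notation and compares balls with Galton--Watson trees.
Theorem \ref{thm:trees} is proved in Section \ref{sec:LR}. Parts $(ii)$ and $(iii)$ of
Theorem \ref{thm:main} are proved in Section \ref{sec:converse}, and part $(i)$ in Sections
\ref{sec:locate} and \ref{sec:assembly}. Section \ref{sec:conclusion} lists open questions.

\section{Notations and local structure}\label{sec:notation}

\subsection{Notations}\

\emph{Graphs.} $B_G(v,d)$ is the subgraph induced by the vertices within distance $d$ of
$v$, rooted at $v$. In a tree, the \emph{branches} at $v$ are the components left when $v$
is removed. An \emph{embedding} is an injective map on vertices that sends edges to edges.

\emph{Trees.} $\cX_d$ is the set of finite unlabeled rooted trees of depth at most $d$, and
$\GW^\lambda_d$ is the Poisson Galton--Watson law on it. For a vertex $x$ of a rooted tree
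$t$, we write $t_x$ for its tree of descendants, cut at the depth required by the context.

\emph{The likelihood ratio.} For $T\in\cX_d$, let $K_d(\cdot\,|\,T)$ be the law of the open
cluster of the root. If $T\sim\GW^\lambda_d$, this cluster has law $Q_d:=\GW^\mu_d$. Hence
\begin{equation}\label{eq:L}
L_d(t,T)=\frac{K_d(t\,|\,T)}{Q_d(t)},\qquad
\sum_{T}\GW^\lambda_d(T)L_d(t,T)=1\quad\text{for every }t\in\cX_d .
\end{equation}
Expectations of functions of $(t,T)$ are written $\dE$ under the joint law and $\dE_0$
under the product law. Mutual information is denoted by $I$ and entropy by $\mathrm{Ent}$.

\subsection{Comparing balls with trees}
The next lemma collects standard facts in the form that we need.

\begin{lemma}\label{lem:local}
Let $G\sim G(n,\lambda/n)$, $d\le\log n/(4\log\lambda)$ and $b:=n^{1/4}\log^3n$. Let
$v_1,\dots,v_m$ be distinct vertices, with $m\le n^{1/10}$.
\begin{itemize}
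\item[$(a)$] With probability $1-O(n^{-3})$, every ball of radius $d$ has fewer than $b$ edges.
\item[$(b)$] With probability $1-O(m^2n^{-1/2}\log n)$, the balls $B_G(v_i,d)$ are disjoint trees.
\item[$(c)$] Uniformly over $T_1,\dots,T_m\in\cX_d$ with fewer than $b$ edges each, the
probability that these balls are disjoint and isomorphic to $T_1,\dots,T_m$ is at most
$(1+o(1))\prod_i\GW^\lambda_d(T_i)$. This also holds in $G$ with two other fixed vertices removed.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 2.1]{GM}, there is a constant $C$ such that, with probability $1-O(n^{-3})$,
every sphere of radius $j\le\log n/(4\log\lambda)$ has at most $C\lambda^j\log n$ vertices.
This bounds both the degrees and the sizes of the balls, and gives $(a)$.

If two balls meet, their centers are joined by a path with at most $2d$ edges. If a ball is
not a tree, it contains a cycle joined to its center by a possibly empty path, with at most
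$2d+1$ edges in all. The expected number of such subgraphs is
$O(m^2(d+1)\lambda^{2d}/n)$, which gives $(b)$.

For $(c)$, explore the balls breadth-first. On the event considered, there are $O(mb)$ steps.
At each of them, the number of children is $\mathrm{Bin}(n',\lambda/n)$ with
$n-O(mb)\le n'\le n$. It takes a prescribed value $c\le b$ with probability at most
\[
\frac{\lambda^c}{c!}\Big(1-\frac\lambda n\Big)^{n'-c}
\le e^{-\lambda}\frac{\lambda^c}{c!}\,e^{O(mb/n)} .
\]
Multiply these bounds, sum over the ordered versions of the $T_i$, and use $(mb)^2=o(n)$.
\end{proof}

For $m\le2$, the lemma shows that the balls are within total variation $o(1)$ of
independent Galton--Watson trees. By Chebyshev's inequality, for any $[0,1]$-valued
functions $g_n$ of unlabeled rooted graphs,
\begin{equation}\label{eq:LLN}
\frac1n\sum_vg_n(B_G(v,d))-\sum_T\GW^\lambda_d(T)g_n(T)\longrightarrow0
\quad\text{in probability.}
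\end{equation}

\section{The likelihood ratio of a tree and its cluster}\label{sec:LR}

\subsection{Pointwise bounds}
For a vertex $u$ of the cluster $t$, let $c_u$ and $\Delta_u$ be its numbers of open and
closed child edges in $T$. They are independent Poisson variables with means $\mu$ and
$\lambda(1-s)$. With the convention $0\log0=0$, put
\[
\xi_u:=c_u\log\lambda-\Delta_u\log(1-s)\ge0,\qquad
\kappa:=\dE\,\xi_u=\mu\log\lambda-\lambda(1-s)\log(1-s).
\]
We write $|u|$ for the depth of $u$, and $Z_j$ for the number of vertices of $t$ at depth $j$.

\begin{lemma}\label{lem:bounds}
For $0\le j\le d$,
\begin{equation}\label{eq:lower}
\log L_d(t,T)\ge\sum_{x\in t,\ |x|=j}\log L_{d-j}(t_x,T_x)-\sum_{u\in t,\ |u|<j}\xi_u .
\end{equation}
Moreover $\log L_d\le X_d:=\sum_{u\in t,\,|u|<d}(\mu+\log c_u!)$, and
$\|X_d\|_q\le C_q\,\mu^d$ for every $q\ge1$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_c$ be the open children of the root, and $\Delta$ the number of closed
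ones. One way to produce $t$ from $T$ is to open exactly these children and to produce each
$t_{x_i}$ from $T_{x_i}$. Also, the trees $t_{x_i}$ can be ordered in at most $c!$ ways. Hence
\[
K_d(t\,|\,T)\ge s^c(1-s)^\Delta\prod_iK_{d-1}(t_{x_i}|\,T_{x_i}),\qquad
Q_d(t)\le e^{-\mu}\mu^c\prod_iQ_{d-1}(t_{x_i}).
\]
This gives \eqref{eq:lower} for $j=1$, and the general case follows by iteration.

Next, $L_d\le1/Q_d(t)$, and one ordering of $t$ already has probability
$\prod_{|u|<d}e^{-\mu}\mu^{c_u}/c_u!\ge e^{-X_d}$. By Minkowski's inequality given $Z_j$,
level $j$ contributes $O(\|Z_j\|_q)$ to $\|X_d\|_q$. Finally $\|Z_j\|_q=O(\mu^j)$, since the
offspring law is supercritical and has all moments.
\end{proof}

Taking $j=d$, we see in particular that $\log L_d$ is integrable.

\subsection{Martingale and moment bounds}
The converse will depend on the quantity
\[
J_d(m):=\dE\log(1+L_d/m).
\]
Let $\Phi(x):=\sum_\tau x^{|\tau|-1}$, where $\tau$ ranges over finite unlabeled rooted
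trees and $|\tau|$ counts vertices. Otter's asymptotics \cite{Otter} give $\Phi(\alpha)<\infty$.

\begin{lemma}\label{lem:J}\
\begin{itemize}
\item[$(a)$] If $\sup_d\KL_d<\infty$, then $\sup_dJ_d(m)\to0$ as $m\to\infty$.
\item[$(b)$] If $s\le\alpha$, then $\dE L_d\le\Phi(\alpha)$. Hence $\KL_d\le\log\Phi(\alpha)$
and $J_d(m)\le\Phi(\alpha)/m$.
\item[$(c)$] For $q\ge1$ and $m\ge4$, $J_d(m)\le m^{-1/2}+C'_q\,\mu^{qd}/(\log m)^{q-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Under the product law, $(L_d)$ is a nonnegative martingale, and
$\dE_0[L_d\log L_d]=\KL_d$ is bounded. So it is uniformly integrable and closed by its limit
$L_\infty$. By Fatou's lemma, $\dE_0[L_\infty\log(1+L_\infty)]<\infty$. The function
$x\mapsto x\log(1+x/m)$ is convex, hence
\[
J_d(m)=\dE_0[L_d\log(1+L_d/m)]\le\dE_0[L_\infty\log(1+L_\infty/m)] .
\]
The right side tends to $0$ by dominated convergence.

$(b)$ Two conditionally independent clusters $t,t'$ of the same $T$ follow the correlated
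model of \cite{GML,GMS}, with mean degree $\mu$ and correlation $s$. The diagonalization
theorem of \cite{GMS} states that their joint law is
\[
Q_d(t)Q_d(t')\sum_{\tau\in\cX_d}s^{|\tau|-1}f_\tau(t)f_\tau(t'),
\]
where the $f_\tau$ are orthonormal in $L^2(Q_d)$. Evaluating at $t'=t$, we obtain
\[
\dE L_d=\sum_t\frac1{Q_d(t)}\sum_T\GW^\lambda_d(T)K_d(t\,|\,T)^2
=\sum_{\tau\in\cX_d}s^{|\tau|-1}\le\Phi(\alpha).
\]

$(c)$ If $X_d\le\frac12\log m$, then $\log(1+L_d/m)\le m^{-1/2}$. Otherwise this logarithm is
at most $X_d\le X_d^q/(\frac12\log m)^{q-1}$. Now apply Lemma \ref{lem:bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trees}}\

\step{Step 1: the threshold}
By data processing, $\KL_d=I(t;T)$ is nondecreasing in $d$ and in $s$. Taking expectations
in \eqref{eq:lower} gives $\KL_{d+1}\ge\mu\KL_d-\kappa$. Hence $\KL_d\to\infty$ if and only if
$\KL_d>\kappa/(\mu-1)$ for some $d$. This is an open condition on $s\in(1/\lambda,1]$, because
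$\KL_d$ is lower semicontinuous in $s$ and $\kappa/(\mu-1)$ is continuous. It holds at $s=1$,
where
\[
\KL_d=\mathrm{Ent}(T)\ge\sum_{j<d}\mathrm{Ent}(Z_{j+1}\,|\,Z_j)
\ge d\;\dP(\text{survival})\,\mathrm{Ent}(\mathrm{Poi}(\lambda)).
\]
So the set of $s$ for which $\KL_d\to\infty$ is an interval $(s_c(\lambda),1]$ with
$s_c(\lambda)<1$. This proves $(i)$.

\step{Step 2: amplification}
Let $s>s_c(\lambda)$ and $\varepsilon>0$. On survival, $Z_j/\mu^j$ has a positive limit almost
surely. So there is $w>0$ with $\limsup_j\dP(0<Z_j<w\mu^j)\le\varepsilon$. Put
$D:=\kappa/((\mu-1)\varepsilon)$, fix $h$ such that $w\KL_h/2\ge D+1$, and apply
\eqref{eq:lower} with $j=d-h$.

By Markov's inequality, the second sum exceeds $D\mu^j$ with probability at most
$\varepsilon$. Given $Z_j$, the first sum consists of $Z_j$ i.i.d.\ integrable terms of mean
$\KL_h$. By the law of large numbers, on $\{Z_j\ge w\mu^j\}$ it is at least $(D+1)\mu^j$, up to
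an event of probability $o(1)$. Thus, outside an event of probability $2\varepsilon+o(1)$,
either $Z_j=0$ or $\log L_d\ge\mu^{d-h}>a_d$. This proves $(ii)$.

\step{Step 3: Otter's constant}
Lemma \ref{lem:J}$(b)$ gives $s_c(\lambda)\ge\alpha$. For the limit we use the main tree
result of \cite{MM}, on two clusters of $T$ with retention probabilities $s$ and $s'$. If
$ss'>\alpha$ and $\lambda$ is large enough, there are events whose probability tends to $0$
with $d$ under the product law and stays bounded below under the joint law. Take $s'=1$. By
data processing, such events force $\KL_d\to\infty$. Hence
$\limsup_{\lambda\to\infty}s_c(\lambda)\le s$ for every $s>\alpha$. \qed

\medskip
The result of \cite{MM} is used only for this limit. Theorem \ref{thm:main} does not depend on it.

\section{Sufficient conditions for impossibility of assembly}\label{sec:converse}

\subsection{The information carried by one read}
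We hide the center of the read among $m-1$ decoys. The resulting inequality is familiar
from channel resolvability \cite{Hayashi}.

\begin{lemma}\label{lem:info}
Let $r\le\log n/(4\log\lambda)$ and $m:=\lfloor n^{1/10}\rfloor$. If $G\sim G(n,\lambda/n)$ and
$t\sim\sR_G$, then
\[
I(G;t)\le2J_r(m)+O(n^{-1/21}).
\]
\end{lemma}

\begin{proof}
Draw a uniform list $U$ of $m$ distinct vertices, and let the center of $t$ be a uniform entry
of $U$. Set $F=0$ if the balls of radius $r$ around the entries of $U$ are disjoint trees
$T_1,\dots,T_m$ with fewer than $b$ edges each, and $F=1$ otherwise. By Lemma \ref{lem:local},
$\dP(F=1)=O(n^{-3/10}\log n)$. As $F$ is a function of $(G,U)$,
\[
I(G;t)\le I(G,U;t)\le\mathrm{Ent}(F)+\dP(F=1)\,\mathrm{Ent}(t\,|\,F=1)
+\dE\Big[\mathbf 1_{F=0}\,\KL\Big(\frac1m\sum_iK_r(\cdot\,|\,T_i)\,\Big\|\,Q_r\Big)\Big].
\]
In the last term we used that replacing the marginal of $t$ by another law can only
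increase the mean divergence.

The first term is $O(n^{-3/10}\log^2n)$. A read with $a$ edges has a prefix-free description of
length $O((a+1)\log n)$. By Lemma \ref{lem:local}$(a)$, the second term is therefore
\[
O(\log n)\big(b\,\dP(F=1)+n^2\cdot n^{-3}\big)=O(n^{-1/21}).
\]
The divergence in the third term is nonnegative. By Lemma \ref{lem:local}$(c)$, at the cost of
a factor $2$ we may drop the indicator and take the $T_i$ independent with law
$\GW^\lambda_r$. By symmetry the expectation then equals
$\dE\log\big(\frac1m\sum_iL_r(t,T_i)\big)$, where $t$ is a cluster of $T_1$. Jensen's inequality
in $T_2,\dots,T_m$, together with \eqref{eq:L}, bounds this by $J_r(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, parts $(ii)$ and $(iii)$}
The reads are independent given $G$, so every estimator satisfies $I(G;\hat G)\le N\,I(G;t)$.
In each case of the theorem, Lemmas \ref{lem:J} and \ref{lem:info} show that this is
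$o(n\log n)$. For $(ii)$, use Lemma \ref{lem:J}$(c)$ with $\mu^r\le(\log n)^{1-\varepsilon}$ and $q$
large. For the two claims in $(iii)$, use parts $(a)$ and $(b)$ of that lemma.

Fix $\eta<\eta_\lambda$, and put $c:=(\eta_\lambda-\eta)/2$ and $D:=\lambda+\eta$. Let
$\mathcal E$ be the set of pairs $(G,H)$ such that $H$ has at most $Dn$ edges, and some subgraph
$S$ of $H$ with $|E(S)|-|V(S)|\ge cn$ embeds in $G$. Outside an event of probability $o(1)$,
$\ed(G,\hat G)\le\eta n$ implies $(G,\hat G)\in\mathcal E$: take for $S$ what remains of the giant
component after the edits.

For fixed $H$, there are at most $2^{Dn}$ choices of $S$ without isolated vertices. Each embeds
in $G$ with probability at most $n^{|V(S)|}(\lambda/n)^{|E(S)|}\le\lambda^{Dn}n^{-cn}$. So
$\mathcal E$ has probability at most $e^{-cn\log n+O(n)}$ under the product of the laws of $G$
and $\hat G$. Fano's inequality gives
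\[
\dP\big((G,\hat G)\in\mathcal E\big)\le\frac{I(G;\hat G)+\log2}{cn\log n-O(n)}\longrightarrow0 .
\]
This completes the proof. \qed

\section{Locating a read in a known graph}\label{sec:locate}

From now on $s>s_c(\lambda)$ and $r-r_*\to\infty$. Reads can be truncated, so we assume
$r\le2r_*$. Put $\rho:=\lfloor(r+r_*)/2\rfloor$. Then
\begin{equation}\label{eq:rho}
r-\rho\to\infty,\qquad\mu^\rho/\log n\to\infty,
\end{equation}
and Lemma \ref{lem:local} and \eqref{eq:LLN} apply up to radius $4r$.

\subsection{Forks and dangling trees}
A tree $\tau\in\cX_\rho$ is a \emph{fork} if at least three branches at its root reach depth
$\rho$. In a read $t$ that is a tree, we call a vertex $x$ with $1\le|x|\le r-\rho$ a fork if
$t_x$, cut at depth $\rho$, is one.

Let $H$ be a graph on $[n]$ and $\tau\in\cX_\rho$. A vertex $w$ of $H$ is a \emph{candidate} for
$\tau$ if $B_H(w,\rho)$ is a tree, and there are distinct children $x_1,x_2,x_3$ of the root of
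$\tau$ and distinct neighbors $w_1,w_2,w_3$ of $w$ such that
\[
L_{\rho-1}\big(\tau_{x_i},B_{H-w}(w_i,\rho-1)\big)>n^5,\qquad i=1,2,3 .
\]
Set $\Loc_H(\tau):=w$ if $w$ is the only candidate, and $\Loc_H(\tau):=\bot$ in all other cases.
This is the three-tree rule of \cite{GML}, which refines a two-tree rule from \cite{GM}.

A read drawn from $G$ is \emph{$k$-located} if it is a tree and, for every fork $x$ with
$|x|\le k$, $\Loc_G(t_x)$ is the vertex of $G$ from which $x$ came.

\begin{lemma}\label{lem:locate}
For fixed $k$, a read from $G\sim G(n,\lambda/n)$ is $k$-located with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $v$ be the center, and identify the vertices of the read with their origins. We may
assume that $B_G(v,4r)$ is a tree and that all balls of radius $4r$ have fewer than $b$ edges.

\step{Step 1: the true vertex is a candidate}
Up to an error $o(1)$, we may replace the ball around $v$ by a Galton--Watson tree $T$.
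Consider the vertices $y$ of $t$ with $|y|\le k+1$ such that $t_y$ reaches depth $\rho-1$ but
$L_{\rho-1}(t_y,T_y)\le n^5$. By Theorem \ref{thm:trees}$(ii)$ and \eqref{eq:rho}, their expected
number is $o(1)\sum_{j\le k+1}\mu^j=o(1)$. If there is no such vertex, every fork $x$ with
$|x|\le k$ is a candidate for $t_x$.

\step{Step 2: there is no other candidate}
Suppose that $w\ne x$ is a candidate for $t_x$, with witnesses $x_i,w_i$. We claim that for
some $i$, the trees $B_{G-x}(x_i,\rho-1)$ and $B_{G-w}(w_i,\rho-1)$ are disjoint and avoid both
$x$ and $w$. This is clear if $w$ is at distance more than $2\rho$ from $x$. Otherwise all six
trees lie in the tree $B_G(x,3\rho)$. The path from $x$ to $w$ contains at most one $x_i$ and at
most one $w_i$, so some index is left over.

Now fix distinct vertices $x,w,x',w'$. Consider the event that, in $G-\{x,w\}$, the balls of
radius $\rho-1$ around $x'$ and $w'$ are disjoint trees with fewer than $b$ edges, and that
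$L_{\rho-1}$ exceeds $n^5$ when evaluated on the open cluster of the first and on the second.
By Lemma \ref{lem:local}$(c)$, \eqref{eq:L} and Markov's inequality, it has probability at most
$2n^{-5}$. A union bound over at most $n^4$ quadruples ends the proof.
\end{proof}

Note that being a fork is a property of the read alone. When we compare two graphs, both will
therefore locate the same vertices of the read.

\subsection{Admissible graphs}
A vertex $v$ of $G$ is a \emph{hub} if $B_G(v,\rho)$ is a tree in which three branches at $v$
reach depth $\rho$. For a directed edge $e=(y\to x)$, let $\tau_e$ be the ball of radius $\rho$
around its head $x$ in the open subgraph of $G-y$. Let $\pi(e)$ be the probability, given $G$,
that $\tau_e$ is a fork.

Suppose that $B_G(v,r)$ is a tree. A \emph{$(j,k,\gamma)$-frame} at $v$ is a subtree $S$ with
$B_G(v,j)\subset S\subset B_G(v,k)$, together with a set of leaves of $S$ outside $B_G(v,j)$,
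called \emph{pins}, such that:
\begin{itemize}
\item the edge $e$ of $S$ directed into each pin satisfies $\pi(e)\ge\gamma$;
\item every hub in $B_G(v,j)$ has pins in three different branches.
\end{itemize}

\begin{definition}\label{def:adm}
A deterministic sequence of graphs $G=G_n$ on $[n]$, possibly defined along a subsequence, is
\emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] It converges locally to the $\mathrm{Poi}(\lambda)$ Galton--Watson tree, it has
$(\lambda/2+o(1))n$ edges, and all but $o(n)$ of its balls of radius $r$ are trees.
\item[(A2)] For each $k$, a read at a uniform vertex is $k$-located with probability $1-o(1)$.
\item[(A3)] For each $j\ge0$ and $\varepsilon>0$ there are $k$ and $\gamma>0$ such that, for large
$n$, all but $\varepsilon n$ vertices have a $(j,k,\gamma)$-frame.
\item[(A4)] For each $\varepsilon>0$ there is $j$ such that, for large $n$, after removing the
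hubs at most $\varepsilon n$ vertices lie in components of size at least $j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:adm}
There are sets $\cG_n$ of graphs on $[n]$ with at most $\lambda n$ edges such that
$\dP(G(n,\lambda/n)\in\cG_n)\to1$ and every sequence $G_n\in\cG_n$ is admissible.
\end{lemma}

\begin{proof}
Taking $\varepsilon$ rational, the definition consists of countably many conditions of the form
$\limsup_n X_n(G_n)\le a$. By a diagonal argument, it suffices to check that
$X_n\le a+o_\dP(1)$ in $G(n,\lambda/n)$ for each of them. For (A1) this follows from
\eqref{eq:LLN} and concentration of the number of edges. For (A2) it follows from Lemma
\ref{lem:locate} and Markov's inequality.

The properties in (A3) and (A4) depend only on balls of radius $4r$. By \eqref{eq:LLN}, we may
check them at the root of an uncut Galton--Watson tree $T$. Call a vertex of $T$ an
\emph{$\infty$-hub} if it has three infinite branches, counting the branch through its parent.
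Every $\infty$-hub is a hub. For fixed $j$, with probability tending to $1$, every hub of depth
at most $j$ is an $\infty$-hub.

\step{Step 1: frames}
Let $\pi_\infty(x)$ be the probability, given $T$, that $x$ has three open child edges leading to
infinite open clusters of descendants. It is a function of $T_x$, and it is a lower bound for
$\pi(e)$, where $e$ is the edge from the parent of $x$. Since $\mu>1$, it is positive with
positive probability. Generation sizes tend to infinity on survival. Hence, almost surely,
every infinite $T_y$ contains a vertex $x$ with $\pi_\infty(x)>0$.

Choose one such $x$ as a pin for each $y$ of depth $j+1$ with $T_y$ infinite. Let $S$ consist of
the ball of radius $j$ and the paths to the pins. Every infinite branch at a vertex of this
ball contains one of these trees $T_y$, and hence a pin. There are finitely many pins, so for
$k$ large and $\gamma$ small they all satisfy $|x|\le k$ and $\pi_\infty(x)\ge\gamma$ with
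probability at least $1-\varepsilon/2$. This gives (A3).

\step{Step 2: components}
Call a vertex \emph{splitting} if two of its children have infinitely many descendants. Given
survival, the vertices with infinitely many descendants form a supercritical Galton--Watson
tree without leaves. So almost surely, every ray from the root passes through at least two
splitting vertices. The second of them is an $\infty$-hub. By K\H{o}nig's lemma, once the
$\infty$-hubs are removed, the root is either removed or lies in a finite component. This
gives (A4).
\end{proof}

\section{Consequences for assembly}\label{sec:assembly}

\subsection{Intuition, description of the estimator}
Suppose that $G$ and $H$ produce nearly the same reads. Then a read at a hub $v$ of $G$ can be
located in $H$. A priori, its location may depend on the noise. However, any two surviving
branches of the read already determine where its center lies, and different branches are
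independent. A quantity that is determined by any two of three independent variables is
constant. So $v$ has a deterministic image in $H$. This leads to the following statement.

\begin{proposition}[Rigidity]\label{prop:rigid}
If $G$ and $H$ are admissible and $\TV(\sR_G,\sR_H)\to0$, then $\ed(G,H)=o(n)$.
\end{proposition}

We combine it with the minimum distance estimator of Yatracos \cite{Yat}. For $H,H'\in\cG_n$,
let $W_{H,H'}:=\{t:\sR_H(t)>\sR_{H'}(t)\}$. Let $\hat\sR$ be the empirical law of the reads.
Our estimator $\hat G$ is any minimizer over $H\in\cG_n$ of
\[
\mathcal D(H):=\max_{H',H''\in\cG_n}\big|\sR_H(W_{H',H''})-\hat\sR(W_{H',H''})\big| .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$]
Fix $\eta>0$. There is $\delta>0$ such that, for large $n$, any $G,H\in\cG_n$ with
$\TV(\sR_G,\sR_H)\le\delta$ satisfy $\ed(G,H)\le\eta n$. Otherwise a subsequence would
contradict Proposition \ref{prop:rigid}.

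Condition on $G\in\cG_n$. Evaluating both laws on $W_{G,\hat G}$ gives
\[
\TV(\sR_G,\sR_{\hat G})\le\mathcal D(G)+\mathcal D(\hat G)\le2\mathcal D(G).
\]
Since $|\cG_n|\le n^{2\lambda n}$, Hoeffding's inequality and a union bound give
\[
\dP(\mathcal D(G)>\delta/2\mid G)\le2n^{4\lambda n}e^{-N\delta^2/2}.
\]
This tends to $0$ when $N\ge9\lambda\delta^{-2}n\log n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}
Here $G$ and $H$ are deterministic, and ``almost all'' means all but $o(n)$. We use two
consequences of (A1), valid in both graphs.
\begin{itemize}
\item For fixed $j$, only $o(n)$ vertices lie within distance $j$ of a given set of $o(n)$
vertices. This holds because the sizes of balls of radius $2j$ are tight.
\item A set of $\varepsilon n$ vertices meets at most $(\varepsilon'+o(1))n$ edges, where
$\varepsilon'\to0$ as $\varepsilon\to0$. This holds because the degrees converge in law and their
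mean converges to $\lambda$, so they are uniformly integrable.
\end{itemize}

\step{Step 1: locating the reads of $G$ in $H$}
Call a read $t$ \emph{$k$-coherent for $H$} if it is a tree and there is an embedding $f$ of its
first $k$ levels into $H$ such that
\begin{itemize}
\item the ball of radius $2k$ around the image of the root is a tree;
\item $f(x)=\Loc_H(t_x)$ for every fork $x$ with $|x|\le k$.
\end{itemize}
This is a property of the unlabeled read. For fixed $k$, it has probability $1-o(1)$ under
$\sR_H$, by (A1) and (A2). It therefore has probability $1-o(1)$ under $\sR_G$.

Given $k$, choose $M\ge k$ such that, for large $n$, all but $n/k$ balls of radius $k$ in each
graph have at most $M$ vertices. Put
\[
\gamma:=\frac1{kM},\qquad\beta:=\frac1{kM^3},\qquad\delta:=\beta(s\gamma)^M .
\]
Call a vertex $v$ of $G$ \emph{regular} if $B_G(v,r)$ is a tree, $B_G(v,k)$ has at most $M$
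vertices, and with probability at least $1-\delta$ a read at $v$ is both $k$-located and
$k$-coherent for $H$. Define regular vertices of $H$ symmetrically.

For fixed $k$, Markov's inequality shows that at most $(1/k+o(1))n$ vertices are irregular. We
now let $k=k(n)\to\infty$ so slowly that almost all vertices of both graphs are regular and
$2k\le r-\rho$. The parameters $M,\gamma,\beta,\delta$ vary with $k$.

For vertices $y,y'$ of $H$, let $\Mid(y,a;y',a')$ be the vertex at distance $a$ from $y$ and $a'$
from $y'$ if there is exactly one. In all other cases, including $y=\bot$ or $y'=\bot$, let it be
$\bot$. Let $f$ embed a rooted tree of depth at most $k$ into $H$, and suppose that the ball of
radius $2k$ around the image of the root is a tree. If $u$ lies on the path from $x$ to $x'$, at
distances $a$ and $a'$ from them, then
\begin{equation}\label{eq:mid}
f(u)=\Mid(f(x),a;f(x'),a').
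\end{equation}
Indeed, every walk of length at most $2k$ from $f(x)$ to $f(x')$ stays in that ball. So the image
of the path is the only shortest walk between them.

\step{Step 2: independent locations}
Call a directed edge $e$ of $G$ \emph{live} if $\pi(e)\ge\gamma$. For each live edge, let $Y_e$
have the law of $\Loc_H(\tau_e)$ conditioned on $\tau_e$ being a fork. Take these variables
independent. We claim the following.

\begin{quote}
$(\ast)$ Let $v$ be regular, and let $S$ be a subtree of $B_G(v,k)$ containing $v$. Let
$e_1,\dots,e_q$ be live edges of $S$, directed away from $v$, whose heads $x_1,\dots,x_q$ are
distinct leaves of $S$. With probability at least $1-\beta$, there is an embedding $f:S\to H$
such that $B_H(f(v),2k)$ is a tree and $f(x_i)=Y_{e_i}$ for all $i$.
\end{quote}

To see this, condition the read at $v$ on the event that all edges of $S$ are open and all
$\tau_{e_i}$ are forks. These conditions concern disjoint sets of edges of the tree $B_G(v,r)$.
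So the event has probability at least $(s\gamma)^M$, and given it, the variables
$\Loc_H(\tau_{e_i})$ have the joint law of the $Y_{e_i}$. The conditional probability that the read
is not $k$-coherent for $H$ is at most $\delta(s\gamma)^{-M}=\beta$. This proves $(\ast)$.

\step{Step 3: a deterministic image}
A \emph{tripod} at a regular vertex $v$ is a set of three live edges of $B_G(v,k)$, directed away
from $v$, with heads in three different branches. Let $V_0$ be the set of regular vertices that
have a tripod. They are hubs. For two edges $e,e'$ of a tripod, with heads at distances $a,a'$
from $v$, put $m_v(e,e'):=\Mid(Y_e,a;Y_{e'},a')$.

We show that for each $v\in V_0$ there is a vertex $\psi(v)$ of $H$ such that
\begin{equation}\label{eq:const}
\dP\big(m_v(e,e')=\psi(v)\big)\ge1-4\beta
\quad\text{for any two edges $e,e'$ of any tripod at $v$.}
\end{equation}
Fix a tripod, with variables $Y_1,Y_2,Y_3$. By $(\ast)$ and \eqref{eq:mid}, with probability at
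least $1-\beta$ the three values of $m_v$ equal the same vertex. We then call this vertex the
center of $(Y_1,Y_2,Y_3)$. Let $Y_1',Y_2',Y_3'$ be independent copies. With probability at least
$1-4\beta$, each of the four triples
\[
(Y_1,Y_2,Y_3),\quad(Y_1',Y_2,Y_3),\quad(Y_1',Y_2',Y_3),\quad(Y_1',Y_2',Y_3')
\]
has a center. Consecutive triples share two entries, so the four centers are then equal. The
first and last triples are independent. Hence $\sum_z\dP(\text{center}=z)^2\ge1-4\beta$, and some
vertex $z$ is the center with probability at least $1-4\beta$.

Since $4\beta<1/2$, two tripods that share two edges have the same $z$. Any tripod can be turned
into any other by changing one edge at a time: first move to the branches of the target, then
change the edge within each branch. So $z$ depends only on $v$, which proves \eqref{eq:const}.

Exchanging $G$ and $H$, we obtain a set $V_0'$ of hubs of $H$ and a map $\psi':V_0'\to V(G)$.

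\step{Step 4: the two maps are inverse to each other}
Call a read \emph{pinned} if it is a tree and three branches at its root contain forks of depth at
most $k$. If $t$ is pinned and $k$-coherent for $H$, then by \eqref{eq:mid} the image of its root
does not depend on the embedding. Denote it by $c_H(t)$, and define $c_G(t)$ in the same way.

Let $t$ be a read at a regular vertex $v$ of $G$. We exclude three events.
\begin{itemize}
\item The read is not $k$-located or not $k$-coherent for $H$. This has probability at most $\delta$.
\item For some edge $e$ of $B_G(v,k)$ directed away from $v$, $\tau_e$ is a fork but $e$ is not live.
This has probability at most $M\gamma$.
\item For two edges $e,e'$ of some tripod, $\tau_e$ and $\tau_{e'}$ are forks, but
$\Mid(\Loc_H(\tau_e),a;\Loc_H(\tau_{e'}),a')\ne\psi(v)$. By \eqref{eq:const}, this has probability at
most $4\beta M^2$.
\end{itemize}
The three bounds tend to $0$. Outside these events,
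\begin{equation}\label{eq:pinned}
t\text{ pinned}\quad\Longrightarrow\quad v\in V_0,\quad c_G(t)=v,\quad c_H(t)=\psi(v).
\end{equation}
By the symmetric statement, with probability $1-o(1)$ under $\sR_H$,
\begin{equation}\label{eq:pinned2}
t\text{ pinned}\quad\Longrightarrow\quad c_H(t)\in V_0',\quad\psi'(c_H(t))=c_G(t).
\end{equation}
Now \eqref{eq:pinned2} is a property of the unlabeled read, so it also has probability $1-o(1)$
under $\sR_G$. Put
\[
A:=\{v\in V_0:\ \psi(v)\in V_0',\ \psi'(\psi(v))=v\}.
\]
Combining \eqref{eq:pinned} and \eqref{eq:pinned2}, we get
\[
\sum_{v\notin A}\dP(\text{a read at $v$ is pinned})=o(n).
\]
Fix $\varepsilon>0$, and let $k_0,\gamma_0$ be the constants given by (A3) for $j=0$. For all but
$\varepsilon n$ hubs, the probability in this sum is at least $s^{3k_0}\gamma_0^3$. As $\varepsilon$ is
arbitrary, $A$ contains almost all hubs of $G$. The set defined symmetrically in $H$ is
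$A':=\psi(A)$. It contains almost all hubs of $H$, and $\psi:A\to A'$ is a bijection with inverse
$\psi'$.

\step{Step 5: extension to balls}
Fix $j\ge1$. We claim that for almost all $v\in A$, there is an embedding $f_v:B_G(v,j)\to H$ that
agrees with $\psi$ on $A\cap B_G(v,j)$.

Fix $\varepsilon>0$. By (A3), all but $\varepsilon n$ vertices $v\in A$ have a $(j,k_0,\gamma_0)$-frame,
for some constants $k_0,\gamma_0$. For large $n$ we have $k_0+j\le k$ and $\gamma_0\ge\gamma$. Apply
$(\ast)$ to the frame and the edges into its pins, and let $f$ be the resulting embedding.

Every $u\in A\cap B_G(v,j)$ is a hub, so three of these edges form a tripod at $u$. If $e,e'$ are
two of them, then $f(u)=m_u(e,e')$ by \eqref{eq:mid}. By \eqref{eq:const}, with probability at least
$1-\beta-4\beta M>0$, the embedding $f$ exists and $f(u)=\psi(u)$ for all such $u$. In particular
such an embedding exists. As $\varepsilon$ is arbitrary, the claim follows.

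Call $v\in A$ \emph{fine} if $f_v$ exists, and so does the corresponding embedding of
$B_H(\psi(v),j)$ into $G$. Almost all vertices of $A$ are fine. For a fine vertex, each of the trees
$B_G(v,j)$ and $B_H(\psi(v),j)$ embeds into the other, root to root. So they have equal sizes, and
$f_v$ is an isomorphism between them. The same count, applied to $A$ and $A'$, shows that $f_v$ maps
$A\cap B_G(v,j)$ \emph{onto} $A'\cap B_H(\psi(v),j)$.

\step{Step 6: gluing}
Fix $\varepsilon>0$ and take $j$ as in (A4). A \emph{piece} is a component of $G-A$ with fewer than $j$
vertices, and its \emph{boundary} is its set of neighbors in $A$. Define pieces of $H-A'$ in the same
way. Since $A$ consists of almost all hubs, all but $(\varepsilon+o(1))n$ vertices of $G$ lie in $A$ or
in a piece.

For each set $D\subset A$ containing a fine vertex, choose one such vertex $v$. Every piece with
boundary $D$ lies in $B_G(v,j-1)$. By Step 5, $f_v$ maps these pieces isomorphically to distinct
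pieces of $H-A'$ with boundary $\psi(D)$, and it preserves their edges to the boundary. Extend $\psi$
to these pieces by $f_v$. Different sets $D$ give different boundaries, so the extension is injective.
Pieces whose boundary is nonempty and has no fine vertex cover $o(n)$ vertices, and we leave them out.

For large $n$, the pieces with empty boundary are exactly the components of $G$ with fewer than $j$
vertices, and likewise in $H$. By local convergence, the numbers of such components of each
isomorphism type in $G$ and in $H$ differ by $o(n)$. We match all but $o(n)$ of them by isomorphisms.

We now have an injection defined on all but $(\varepsilon+o(1))n$ vertices of $G$. It preserves every
edge inside its domain, except possibly those joining two vertices of $A$ that are not fine. Complete
it to a bijection. At most $(\varepsilon'+o(1))n$ edges of $G$ are not mapped to edges of $H$, where
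$\varepsilon'\to0$ as $\varepsilon\to0$. The edge counts of $G$ and $H$ differ by $o(n)$, so
$\ed(G,H)\le(2\varepsilon'+o(1))n$. Letting $\varepsilon\to0$ proves the proposition. \qed

\section{Conclusion, open questions}\label{sec:conclusion}

Noise changes the critical radius for approximate assembly only by a constant factor, as long as a
Galton--Watson tree can be recognized from its open cluster. Beyond that point the radius must be
exponentially larger. Several questions remain.

\begin{itemize}
\item[Q1.] For $1/\lambda<s\le s_c(\lambda)$, long reads contain cycles, which the tree test ignores.
\emph{Is assembly feasible at radius $C\log n$, and for which $C$?}

\item[Q2.] Our estimator compares reads with a candidate graph. An efficient method would more
naturally compare reads with each other, and by \cite{GMS} that test requires $s>\sqrt\alpha$.
\emph{For large $\lambda$ and $\alpha<s<\sqrt\alpha$, is assembly at radius $O(\log\log n)$ possible in
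polynomial time?}

\item[Q3.] Order $n\log n$ reads were needed to estimate $\sR_G$ uniformly over $\cG_n$.
\emph{Is the critical radius still $(1+o(1))r_*$ with a single read at each vertex?}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Chen} Y.~Chen. The second reconstruction transition for random graphs from
2-neighborhoods. arXiv:2611.07890, 2026.

\bibitem{DJM} J.~Ding, Y.~Jiang and H.~Ma. Shotgun threshold for sparse Erd\H{o}s--R\'enyi graphs.
arXiv:2208.09876, 2022.

\bibitem{GM} L.~Ganassali and L.~Massouli\'e. From tree matching to sparse graph alignment.
\emph{Conference on Learning Theory}, 2020.

\bibitem{GML} L.~Ganassali, L.~Massouli\'e and M.~Lelarge. Correlation detection in trees for planted
graph alignment. arXiv:2107.07623, 2021.

\bibitem{GMS} L.~Ganassali, L.~Massouli\'e and G.~Semerjian. Statistical limits of correlation
detection in trees. arXiv:2209.13723, 2022.

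\bibitem{GaM} J.~Gaudio and E.~Mossel. Shotgun assembly of Erd\H{o}s--R\'enyi random graphs.
\emph{Electron. Commun. Probab.} 27, 2022.

\bibitem{Hayashi} M.~Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability
and identification capacity and their application to the wiretap channel.
\emph{IEEE Trans. Inform. Theory} 52, 2006.

\bibitem{HT} H.~Huang and K.~Tikhomirov. Shotgun assembly of unlabeled Erd\H{o}s--R\'enyi graphs.
\emph{Probab. Theory Related Fields}, 2025.

\bibitem{JKRS} T.~Johnston, G.~Kronenberg, A.~Roberts and A.~Scott. Shotgun assembly of random graphs.
\emph{Probab. Theory Related Fields}, 2025.

\bibitem{MM} J.~Maier and L.~Massouli\'e. Asymmetric graph alignment and the phase transition for
asymmetric tree correlation testing. arXiv preprint, 2025.

\bibitem{MR} E.~Mossel and N.~Ross. Shotgun assembly of labeled graphs.
\emph{IEEE Trans. Network Sci. Eng.} 6(2):145--157, 2019.

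\bibitem{MS} E.~Mossel and N.~Sun. Shotgun assembly of random regular graphs. arXiv:1512.08473, 2015.

\bibitem{MRTM} A.~Motahari, K.~Ramchandran, D.~Tse and N.~Ma. Optimal DNA shotgun sequencing: noisy
reads are as good as noiseless reads. \emph{IEEE International Symposium on Information Theory}, 2013.

\bibitem{Otter} R.~Otter. The number of trees. \emph{Ann. of Math.} 49:583--599, 1948.

\bibitem{WY} Z.~Wang and L.~Ying. Diffusion-network alignment: an efficient algorithm and explicit
probability bounds. arXiv:2606.12879, 2026.

\bibitem{YSG} L.~Yartseva, J.~E.~Sim\~oes and M.~Grossglauser. Assembling a network out of ambiguous
patches. \emph{54th Allerton Conference}, 883--890, 2016.

\bibitem{Yat} Y.~G.~Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's
entropy. \emph{Ann. Statist.} 13:768--774, 1985.

\end{thebibliography}

\end{document}
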